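\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rb}{\overline{\mathbb R}}
\newcommand{\mE}{\mathbb E}
\newcommand{\mP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\e}{\mathrm e}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}

\title[Lyapunov exponents for weak heavy-tailed disorder]
{Sharp weak-disorder asymptotics of the Lyapunov exponent for the Anderson
model with heavy-tailed potentials}
\author{Claude}
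\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the weak-disorder asymptotics of the Lyapunov exponent of the
Anderson model on $\mathbb Z$ without assuming a finite variance. At each
energy $2\cos k$ with $k/\pi$ irrational, one logarithmic formula holds for
every single-site law with a logarithmic moment. For laws attracted to a
strictly $\alpha$-stable law, $\alpha\in(0,2]$, we also find the exact leading
term at all the other energies of the band. If $\alpha\notin\{1,2\}$, it is
anomalous at every rational $k/\pi$. The anomaly is given by a least-squares
problem for Laguerre polynomials and does not depend on the skewness. At the
band center and the band edges we evaluate the constants explicitly.
\end{abstract}

\maketitle

\section{Introduction}

An arbitrarily weak i.i.d.\ potential localizes a quantum particle in one
dimension, and a basic quantitative problem is to find the length scale on
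which it does so. Consider the Anderson model
\[
(H_\lambda\psi)_n=\psi_{n+1}+\psi_{n-1}+\lambda Y_n\psi_n,\qquad n\in\mathbb Z,
\]
where $\lambda>0$ and the $Y_n$ are independent copies of a real random
variable $Y$. The inverse localization length at the energy $E$ is the Lyapunov
exponent
\[
\gamma_\lambda(E):=\lim_{n\to\infty}\frac1n\mE\log\|A_n\cdots A_1\|,\qquad
A_n:=\begin{pmatrix}E-\lambda Y_n&-1\\1&0\end{pmatrix}.
\]
Our standing assumption is that
\begin{equation}\label{log}
Y\text{ is not a.s.\ constant and }\mE\log(1+|Y|)<\infty.
\end{equation}

Suppose for the moment that $Y$ is bounded and centered, with variance
$\sigma^2$. The formula of Thouless \cite{Th79}, proved by Pastur and Figotin
\cite{PF}, states that as $\lambda\downarrow0$,
\begin{equation}\label{Th}
\gamma_\lambda(E)\sim\frac{\sigma^2\lambda^2}{2(4-E^2)},\qquad 0<|E|<2.
\end{equation}
Three energies of the band $[-2,2]$ are exceptional. At the center $E=0$ the
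constant changes, which is the Kappus--Wegner anomaly \cite{KW,DG,S07}. At the
edges $E=\pm2$ the exponent has order $\lambda^{2/3}$ (see \cite{DG,SS}).

These results come from expanding the transfer matrices in powers of $\lambda$.
When $\sigma=\infty$, rare sites with $\lambda|Y_n|\gtrsim1$ can contribute to
the leading term, and the expansion is not available. The Cauchy law is exactly
solvable \cite{Ll,Th72}. It gives $\gamma_\lambda(E)\sim\lambda/\sqrt{4-E^2}$
on all of $(-2,2)$, with no anomaly. For general heavy tails one faces two
questions:
\begin{itemize}
\item What replaces formula \eqref{Th}?
\item At which energies does the new formula fail, and what holds there?
\end{itemize}

We answer the first question under \eqref{log} alone. For the second one, put
\[
\varphi(t):=\mE\e^{-itY},\qquad \Psi(t):=1-\Re\varphi(t),
\]
and consider the following condition.
\begin{enumerate}
\item[$(\mathbf H^\alpha)$] $\Psi$ is regularly varying at $0+$ with index
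$\alpha\in(0,2]$, and the limit
\[
\omega:=\lim_{t\downarrow0}(1-\varphi(t))/\Psi(t)
\]
exists in $\mathbb C$.
\end{enumerate}
Here $\Re\omega=1$, and $\Im\omega$ measures the asymmetry of $Y$. The
condition holds whenever $(Y_1+\dots+Y_n)/a_n$ has a nondegenerate limit law
for some $a_n>0$ (see \cite[Chapter XVII]{Fe}). It thus covers all laws in a
stable domain of attraction if $\alpha<1$, the symmetric ones if $\alpha=1$,
and the centered ones if $\alpha>1$.

\subsection{Main Results}

We first describe the identities on which the proofs rest. Let $E=2\cos k$ with
$k\in(0,\pi)$. In a suitable coordinate $u$ on the projective line, a transfer
matrix acts as a translation by $-\lambda Y/\sin k$ followed by a rotation.
Write
\[
c(u):=\frac{u-i}{u+i},\qquad \ell(u):=\log|u-i|,\qquad
Df(u):=\mE f\Big(u-\frac{\lambda Y}{\sin k}\Big)-f(u).
\]
The stationary law $\rho_\lambda$ of $u$ satisfies
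\[
(\e^{2ink}-1)\rho_\lambda(c^n)=\rho_\lambda(Dc^n),\qquad
\gamma_\lambda(E)=\rho_\lambda(D\ell).
\]
If $k/\pi$ is irrational, the Poisson equation for the rotation can be solved
for every mode $c^n$, $n\ne0$, and this forces $\rho_\lambda$ to approach the
Cauchy law. If $k=\pi p/q$, the modes $c^{jq}$ are resonant and give a nonlocal
equation for the limit. We solve that equation by an orthogonal projection.

Let $Y'$ be an independent copy of $Y$, and define
\begin{equation}\label{star}
\gamma^*_\lambda(E):=\frac14\,\mE\log\Big(1+\frac{\lambda^2(Y-Y')^2}{4-E^2}\Big),
\qquad |E|<2.
\end{equation}

\begin{theorem}\label{main1}
Assume \eqref{log}, and let $E=2\cos k$ with $k\in(0,\pi)$ and $k/\pi$
irrational. Then
\[
\gamma_\lambda(E)\sim\gamma^*_\lambda(E)\qquad\text{as }\lambda\downarrow0.
\]
If $\mE|Y|<\infty$ and $\mE Y\ne0$, this holds for every $E\in(-2,2)$.
\end{theorem}

Under $(\mathbf H^\alpha)$, we shall see that
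\begin{equation}\label{starstable}
\gamma^*_\lambda(E)\sim\Gamma(\alpha)(4-E^2)^{-\alpha/2}\,\Psi(\lambda).
\end{equation}
The next result treats the rational values of $k/\pi$. Let $L_n$ be the
Laguerre polynomials, normalized by $L_n(0)=1$, and let
$\Lambda_n:=L_n-L_{n-1}$. For $q\geq2$ define
\begin{equation}\label{aq}
a_{\alpha,q}:=\inf_{J\geq1,\ d_1,\dots,d_J\in\R}\ \frac1{\Gamma(\alpha)}
\int_0^\infty\Big(1+\sum_{j=1}^Jd_j\Lambda_{jq}(x)\Big)^2x^{\alpha-1}\e^{-x}\dif x.
\end{equation}

\begin{theorem}\label{main2}
Assume $(\mathbf H^\alpha)$, and let $E=2\cos(\pi p/q)$, where $0<p<q$ are
coprime integers. Then
\begin{equation}\label{res}
\gamma_\lambda(E)\sim a_{\alpha,q}\,\gamma^*_\lambda(E)
\qquad\text{as }\lambda\downarrow0.
\end{equation}
Moreover:
\begin{enumerate}[(i)]
\item $0<a_{\alpha,q}\leq1$, and $a_{\alpha,q}\to1$ as $q\to\infty$.
\item $a_{\alpha,q}=1$ if and only if either $\alpha=1$, or $\alpha=2$ and
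$q\geq3$.
\item At the band center,
\begin{equation}\label{center}
a_{\alpha,2}=\frac{2^\alpha\alpha}{\pi\Gamma(\alpha)}
\exp\bigg(2\int_\R\frac{\log|\Gamma(\frac\alpha2+i\alpha y)|}{\cosh\pi y}\dif y\bigg).
\end{equation}
\end{enumerate}
\end{theorem}

The band edges have their own scale. For small $\lambda$, let $x_\lambda$ be
the smallest positive root of $x\Psi(x)=\lambda$, and put
\[
\delta_\lambda:=\Psi(x_\lambda)=\lambda/x_\lambda.
\]
For example, if $\Psi(t)\sim t^\alpha$, then
$\delta_\lambda\sim\lambda^{\alpha/(1+\alpha)}$.

\begin{theorem}\label{main3}
Assume $(\mathbf H^\alpha)$. Let $\beta:=1/(1+\alpha)$ and
$\arg\omega\in(-\frac\pi2,\frac\pi2)$. Then
\[
\lim_{\lambda\downarrow0}\frac{\gamma_\lambda(\pm2)}{\delta_\lambda}
=\beta^{2\beta-1}\frac{\Gamma(1-\beta)}{\Gamma(\beta)}\,|\omega|^\beta
\sin\Big(\beta\Big(\frac\pi2\mp\arg\omega\Big)\Big).
\]
\end{theorem}

\begin{remark}
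For $\alpha\notin\{1,2\}$, the function
$E\mapsto\lim_{\lambda\downarrow0}\gamma_\lambda(E)/\Psi(\lambda)$ on $(-2,2)$
is discontinuous exactly on the dense set where $k/\pi$ is rational. So neither
of the two classical cases shows the typical behavior. Note also that $\omega$
affects the constants only at the band edges.
\end{remark}

\begin{remark}
If $\mE Y=0$ and $\sigma^2=\mE Y^2<\infty$, then $(\mathbf H^2)$ holds with
$\omega=1$ and $\Psi(t)\sim\sigma^2t^2/2$. With only two moments, we obtain
\eqref{Th} and the known constants (see \cite{KW,DG})
\[
a_{2,2}=8\,\Gamma(\tfrac34)^2/\Gamma(\tfrac14)^2\approx0.914,\qquad
\lim_{\lambda\downarrow0}(\sigma\lambda)^{-2/3}\gamma_\lambda(\pm2)\approx0.2893.
\]
For the standard Cauchy law we obtain $a_{1,q}=1$ and
$\gamma_\lambda(\pm2)\sim\sqrt{\lambda/2}$, as the exact solution requires.
\end{remark}

\begin{remark}
The proofs of Theorems \ref{main2} and \ref{main3} use compactness and give no
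rate. Apart from the last assertion of Theorem \ref{main1}, we do not treat
rational $k/\pi$ or the band edges without $(\mathbf H^\alpha)$. No smoothness
of the law of $Y$ is needed anywhere.
\end{remark}

\subsection{Related work and the novelty}

The proof of \eqref{Th} in \cite{PF} controls the first two Fourier modes of
the Pr\"ufer phase. Bovier and Klein \cite{BK} and Campanino and Klein
\cite{CK} studied expansions of the invariant measure and their anomalies.
Schulz-Baldes \cite{S07} proved the band-center asymptotics, and Sadel and
Schulz-Baldes \cite{SS} established the scaling at the band edges. All of these
works concern light tails. Our proof of Theorem \ref{main1} follows the phase
method of \cite{PF}. With heavy tails all Fourier modes matter, and we handle
them together through a discrepancy estimate.

Cranston, Molchanov and Squartini \cite{CMS} record a question of Zaslavsky on
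how heavy tails affect Lyapunov exponents and related quantities, and study it
for continuum models. For randomly placed point scatterers, a logarithmic
formula of the type \eqref{star} is the first term of the concentration
expansion \cite[\S10.4]{LGP}. Bienaim\'e and Texier \cite{BT} used this
expansion, without error estimates, to predict the localization length for
heavy-tailed scatterers. On the lattice, Titov and Schomerus \cite{TS} found
anomalies at all rational $k/\pi$ in the higher cumulants for Cauchy disorder,
and argued that anomalies persist for other power laws. The closest rigorous
result is due to Schulz-Baldes \cite{S06}. He considered a different limit, in
which the impurity law is fixed and the density of impurities tends to zero,
and found leading-order anomalies at rational quasi-momenta.

To our knowledge, the weak-coupling asymptotics had not been proved for any law
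of infinite variance other than the Cauchy laws, and the formulas \eqref{aq}
and \eqref{center} are new. The main difficulty is to identify the limit of
$\rho_\lambda$ at a resonance, since for $\alpha<2$ it no longer solves a
second-order differential equation. We use an energy inequality (Lemma
\ref{energy}) to place the limit in a Hilbert space in which it is unique. This
inequality comes from the conditional negative definiteness of $\log|x-y|$, and
is similar in spirit to Hilbert space bounds on rates of escape, as in
\cite{LP}. At the band edge, our limiting equation is the known
Fourier-transformed Frisch--Lloyd equation for a L\'evy white noise potential
(see \cite{FL} and \cite[Section 2.3]{GTT}). What we prove there is the
convergence of the lattice exponent.

\subsection{Organization and notations}

Section \ref{S2} studies the stationary law of the projective chain. Section
\ref{S3} contains the proofs of the three theorems, except for formula
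\eqref{center}, which is derived in Appendix \ref{App}.

\medskip

{\bf Notations.} We write $A\lesssim B$ if $A\leq CB$ for a constant $C$, and
$A\asymp B$ if $A\lesssim B\lesssim A$. The relation $A\sim B$ means
$A/B\to1$, and $\rho(f):=\int f\dif\rho$. The map $c$ identifies
$\Rb:=\R\cup\{\infty\}$ with the unit circle, and sends the standard Cauchy law
$\rho_*$ to the uniform law. Smoothness and weak convergence on $\Rb$ refer to
this identification. For a probability measure $\rho$ on $\Rb$ we set
\[
\hat\rho(t):=\int_\R\e^{itu}\rho(\mathrm du),\qquad t>0,
\]
so that a possible atom at $\infty$ is discarded. We often use Frullani's
formula
\begin{equation}\label{Fr}
\frac12\log\Big(1+\frac{v^2}{b^2}\Big)
=\int_0^\infty(1-\cos tv)\,\e^{-bt}\frac{\dif t}t,\qquad b>0,\ v\in\R.
\end{equation}

\section{Analysis of the stationary Riccati equation}\label{S2}

In this section $X$ is a real random variable satisfying \eqref{log}, and
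$\gamma=\gamma[X]$ is the Lyapunov exponent of i.i.d.\ products of
$A(X):=\left(\begin{smallmatrix}X&-1\\1&0\end{smallmatrix}\right)$.

\subsection{An energy inequality}

Label the line spanned by $(1,-w)$ by $w\in\R$, and the remaining line by
$\infty$. Then $A(X)$ acts on $\Rb$ by $w\mapsto-1/(X+w)$. For $x\ne x'$, the
matrices $A(x)A(x')^{-1}$ and $A(x)^{-1}A(x')$ are nontrivial unipotent
matrices with different fixed lines. Hence the closed group generated by the
support of $A(X)$ is not compact and preserves no finite set of lines.

Under these conditions Furstenberg's theorem (see \cite{Fu} and
\cite[Part A, Chapter II]{BL}) states that there is a unique law on $\Rb$ such
that a variable $W$ with this law, independent of $X$, satisfies
\begin{equation}\label{Ric}
W\overset{\rm law}=-1/(X+W).
\end{equation}
This law has no atoms, and $\gamma=\mE\log(\|A(X)(1,-W)\|/\|(1,-W)\|)$. By
\eqref{Ric}, the last expectation is the same for all norms on $\R^2$. The norm
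$(y_1,y_2)\mapsto|\zeta y_1+y_2|$ gives
\begin{equation}\label{Fur}
\gamma=\mE\log\frac{|1+\zeta(X+W)|}{|W-\zeta|},\qquad
\zeta\in\mathbb C\setminus\R.
\end{equation}

\begin{lemma}\label{energy}
It holds that
\begin{equation}\label{En}
\int_0^\infty\big(1-|\mE\e^{itX}|^2\big)\,|\mE\e^{itW}|^2\,\frac{\dif t}t\leq2\gamma.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $X$ has a bounded density. Then so does $Z:=X+W$, and
$\mE\log^-|Z|<\infty$. By \eqref{Ric}, $\mE\log^+|W|<\infty$, and therefore
$\log|Z|$ is integrable. Since $|1+\zeta Z|=|Z|\,|{-1/Z}-\zeta|$, formulas
\eqref{Ric} and \eqref{Fur} give $\gamma=\mE\log|Z|$.

Let $Z'$ be an independent copy of $Z$, and for $b>0$ put
\[
G_b:=\frac12\log\frac{b^2+(Z-Z')^2}{b^2+(1/Z-1/Z')^2}.
\]
By \eqref{Fr} and \eqref{Ric},
\begin{align*}
\mE G_b&=\int_0^\infty\big(|\mE\e^{itW}|^2-|\mE\e^{itZ}|^2\big)\e^{-bt}\frac{\dif t}t\\
&=\int_0^\infty\big(1-|\mE\e^{itX}|^2\big)|\mE\e^{itW}|^2\e^{-bt}\frac{\dif t}t.
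\end{align*}
As $|1/Z-1/Z'|=|Z-Z'|/|ZZ'|$, the variable $G_b$ lies between $0$ and
$\log|ZZ'|$, and converges a.s.\ to $\log|ZZ'|$ as $b\downarrow0$. Dominated
and monotone convergence give \eqref{En} with equality.

In general, let $X_\eta:=X+\eta U$, where $U$ is uniform on $[0,1]$ and
independent of $X$. Let $W_\eta$ solve \eqref{Ric} for $X_\eta$. As
$\eta\downarrow0$, every limit point of the laws of $W_\eta$ on $\Rb$ solves
\eqref{Ric} for $X$. Thus $W_\eta\to W$ in law. Since $W$ is finite a.s., the
characteristic functions converge pointwise. By subadditivity,
$\gamma[X_\eta]$ is the infimum over $n$ of the normalized expected logarithms
of the norms of the $n$-fold products, each of which is continuous in $\eta$.
Hence $\limsup_{\eta\downarrow0}\gamma[X_\eta]\leq\gamma[X]$, and \eqref{En}
follows from Fatou's lemma.
\end{proof}

\subsection{Nonresonant case: Comparison with the Cauchy law}

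Fix $k\in(0,\pi)$, and define the independent variables $\xi$ and $u$ by
\begin{equation}\label{coord}
X=2\cos k-\xi\sin k,\qquad W=-\cos k+u\sin k.
\end{equation}
Let $\rho$ be the law of $u$, and let $D_\xi f:=\mE f(\cdot-\xi)-f$.

\begin{lemma}\label{stat}
For every $n\in\mathbb Z$,
\begin{equation}\label{St}
(\e^{2ink}-1)\rho(c^n)=\rho(D_\xi c^n),\qquad \gamma=\rho(D_\xi\ell).
\end{equation}
\end{lemma}

\begin{proof}
Take $\zeta=-\e^{-ik}$, so that $2\cos k+1/\zeta=-\zeta$. Then
\[
W-\zeta=(u-i)\sin k,\qquad 1+\zeta(X+W)=\zeta(u-\xi-i)\sin k,
\]
and \eqref{Fur} gives the second identity. With $W_1:=-1/(X+W)$, we also get
\[
\frac{W-\zeta}{W-\bar\zeta}=c(u),\qquad
\frac{W_1-\zeta}{W_1-\bar\zeta}=\frac{1+\zeta(X+W)}{1+\bar\zeta(X+W)}
=\e^{-2ik}c(u-\xi).
\]
These two variables have the same law by \eqref{Ric}. Their $n$-th moments give
the first identity.
\end{proof}

Let $\chi(v):=\max\{-1,\min\{v,1\}\}$. The next estimate is not asymptotic.

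\begin{proposition}\label{quant}
Put $\eps:=\mE\log(1+\xi^2)+|\mE\chi(\xi)|$. There is an absolute constant $C$
such that for every $N\geq1$,
\[
\Big|\gamma-\frac12\mE\log\Big(1+\frac{\xi^2}4\Big)\Big|
\leq C\eps\bigg(\frac1N+\sum_{n=1}^N\frac{n\,\eps}{|\sin nk|}\bigg).
\]
\end{proposition}

\begin{proof}
All constants in this proof are absolute. We use the decomposition
\begin{equation}\label{dec}
D_\xi f=\mE\big[f(\cdot-\xi)-f+\chi(\xi)f'\big]-\mE[\chi(\xi)]\,f'.
\end{equation}
Since $|c^n|=1$, $|(c^n)'|\lesssim n$ and $|(c^n)''|\lesssim n^2$, it gives
$\|D_\xi c^n\|_\infty\lesssim n^2\eps$. By \eqref{St},
$|\rho(c^n)|\lesssim n^2\eps/|\sin nk|$. The Erd\H os--Tur\'an inequality (see
\cite[Chapter 1]{Mo}) then yields
\begin{equation}\label{ET}
\sup_{y\in\R}\big|(\rho-\rho_*)((-\infty,y])\big|
\lesssim\frac1N+\sum_{n=1}^N\frac{|\rho(c^n)|}n
\lesssim\frac1N+\sum_{n=1}^N\frac{n\,\eps}{|\sin nk|}.
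\end{equation}

Next we claim that
\[
\|\ell'(\cdot-v)-\ell'+\chi(v)\ell''\|_{L^1(\R)}\lesssim\log(1+v^2),\qquad v\in\R.
\]
For $|v|\leq1$, the left side is at most $v^2\|\ell'''\|_{L^1}$. For $|v|>1$,
we have $\|\ell''\|_{L^1}\lesssim1$, and we estimate the integral of
$|\ell'(y-v)-\ell'(y)|$ in two regions. On $\{|y|\leq2|v|\}$, the bound
$|\ell'(y)|\lesssim(1+|y|)^{-1}$ gives $O(\log(1+|v|))$. On $\{|y|>2|v|\}$, the
integrand is $O(|v|/y^2)$, which gives $O(1)$. This proves the claim.

By the claim and \eqref{dec}, $\|(D_\xi\ell)'\|_{L^1}\lesssim\eps$. After an
integration by parts, $|\rho(D_\xi\ell)-\rho_*(D_\xi\ell)|$ is therefore at
most $C\eps$ times the left side of \eqref{ET}. Finally, Poisson's formula
gives $\rho_*(\ell(\cdot-v))=\log|v+2i|$, so that
$\rho_*(D_\xi\ell)=\frac12\mE\log(1+\xi^2/4)$. The result follows from
\eqref{St}.
\end{proof}

\subsection{Resonant case: Laguerre expansions}

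Fix $\alpha\in(0,2]$. Let $\cH$ be the complex Hilbert space
$L^2((0,\infty),t^{\alpha-1}\mathrm dt)$, with inner product
$\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|_\cH$. Put $e_0(t):=\e^{-t}$ and
$e_n(t):=\Lambda_n(2t)\e^{-t}$ for $n\geq1$. Note that $e_n(0)=0$ for $n\geq1$.
The generating function of the Laguerre polynomials gives
\begin{equation}\label{gen}
G(t,z):=\sum_{n\geq0}e_n(t)z^n=\exp\Big(-t\,\frac{1+z}{1-z}\Big),\qquad |z|<1.
\end{equation}
Let $\cK_q$ be the closed linear span of $\{e_{jq}:j\geq1\}$ in $\cH$. The
substitution $x=2t$ in \eqref{aq} shows that
\begin{equation}\label{dist}
\operatorname{dist}(e_0,\cK_q)^2=a_{\alpha,q}\|e_0\|_\cH^2,\qquad
\|e_0\|_\cH^2=2^{-\alpha}\Gamma(\alpha).
\end{equation}

\begin{lemma}\label{Lag}
The functions $e_n$ have the following properties.
\begin{enumerate}[(i)]
\item For $t>0$, the integral $\int\e^{itu}c(u)^{-n}\rho_*(\mathrm du)$ equals
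$e_n(t)$ if $n\geq0$, and vanishes if $n<0$.
\item For $n\geq1$,
$\displaystyle c(u)^n=1+n\int_0^\infty e_n(t)\e^{itu}\frac{\dif t}t$.
\item For finite sums,
$\big\|\sum_{n\geq1}d_ne_n\big\|_\cH^2\lesssim\sum_{n\geq1}n^{\alpha-1}|d_n|^2$.
\item $\langle e_n,e_0\rangle=2^{-\alpha}\Gamma(\alpha)(-1)^n\binom\alpha n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $z=c(u)$, then $u=i(1+z)/(1-z)$. Thus $\e^{itu}$ is the boundary value
of the bounded holomorphic function $G(t,\cdot)$, and the integrals are its
Fourier coefficients.

(ii) By (i) and its complex conjugate, the Fourier transform of the measure
$c^{-n}\rho_*$ is $e_n\mathbf 1_{(0,\infty)}$. Fourier inversion and
conjugation give
\[
(c^n)'(u)=\frac{2in\,c(u)^n}{1+u^2}=in\int_0^\infty e_n(t)\e^{itu}\dif t.
\]
So the two sides of (ii) have the same derivative. Both tend to $1$ at
infinity.

(iii) Integrating (ii) against $c^{-m}\rho_*$, we find
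$\int_0^\infty e_me_n\,t^{-1}\dif t=\delta_{mn}/n$ for $m,n\geq1$. This is the
desired estimate with $\alpha$ replaced by $0$. The identity
$2tG=-(1-z)^2\partial_zG$ reads
\[
2te_n=2ne_n-(n+1)e_{n+1}-(n-1)e_{n-1},\qquad n\geq1,
\]
in which $e_0$ does not occur. Together with the orthogonality, this gives the
estimate for $\alpha=2$. The intermediate values follow by interpolation
between weighted $L^2$ spaces \cite{SW}.

(iv) Compare the Taylor coefficients in
$\langle G(\cdot,z),e_0\rangle=2^{-\alpha}\Gamma(\alpha)(1-z)^\alpha$.
\end{proof}

The following lemma turns finite energy into membership in $e_0+\cK_q$.

\begin{lemma}\label{space}
Let $q\geq2$, and let $\rho$ be a probability measure on $\Rb$ such that
$\rho(c^n)=0$ whenever $q\nmid n$. If $\hat\rho\in\cH$, then
$\hat\rho-e_0\in\cK_q$ and $\hat\rho\neq0$.
\end{lemma}

\begin{proof}
Let $r:=(\alpha-1)/2$, and let $\tilde\rho$ be the image of $\rho$ on the unit
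circle. Since $\hat\rho$ is bounded and lies in $\cH$, the restriction of
$\rho$ to $\R$ belongs to the Sobolev space $H^r(\R)$. Local Sobolev spaces are
invariant under smooth changes of coordinates. Hence $\tilde\rho$ is locally in
$H^r$ away from the point $c(\infty)=1$. By hypothesis, $\tilde\rho$ is
invariant under the rotation by $2\pi/q$, so it is in $H^r$ near $1$ as well.
With $d_n:=\rho(c^n)$, this means that
\[
\sum_{n\geq1}n^{\alpha-1}|d_n|^2<\infty.
\]
By Lemma \ref{Lag}(iii), the series $\sum_{n\geq0}d_ne_n$ converges in $\cH$ to
an element of $e_0+\cK_q$.

To identify its sum, take $h\in C_c^\infty(0,\infty)$ and put
$f(u):=\int h(t)\e^{itu}\dif t$. This is a Schwartz function, so it is smooth
on $\Rb$ and vanishes at $\infty$. Its Fourier series on the circle converges
uniformly, and Lemma \ref{Lag}(i) gives
\[
\int_0^\infty h\hat\rho\dif t=\rho(f)=\sum_{n\in\mathbb Z}d_n\rho_*(fc^{-n})
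=\sum_{n\geq0}d_n\int_0^\infty he_n\dif t.
\]
Thus the sum is $\hat\rho$. Finally, rotation invariance implies
$\rho(\{\infty\})\leq1/q$, so $\hat\rho(0+)=\rho(\R)>0$.
\end{proof}

\subsection{The limiting stable generator}

Assume $(\mathbf H^\alpha)$, and let $\Theta_x(t):=(1-\varphi(xt))/\Psi(x)$.
Note that $1-|\varphi|^2=2\Psi-|1-\varphi|^2$. By the uniform convergence
theorem for regularly varying functions, as $x\downarrow0$,
\begin{equation}\label{symb}
\Theta_x(t)\to\omega t^\alpha,\qquad
\frac{1-|\varphi(xt)|^2}{\Psi(x)}\to2t^\alpha,
\end{equation}
locally uniformly on $(0,\infty)$. Moreover, for all small $x$,
\begin{equation}\label{Pot}
\frac{1-|\varphi(xt)|^2}{2\Psi(x)}\leq|\Theta_x(t)|\lesssim t^{\alpha/2}+t^3,
\qquad t>0.
\end{equation}
Indeed, fix a small $x_0>0$. If $xt\leq x_0$, then
$|1-\varphi(xt)|\lesssim\Psi(xt)$ and Potter's bounds apply (see
\cite[Section 1.5]{BGT}). If $xt>x_0$, then
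$|\Theta_x(t)|\leq2/\Psi(x)\lesssim x^{-3}\lesssim t^3$.

\begin{lemma}\label{limit}
Let $x_j\downarrow0$, and let $\rho_j$ be probability measures on $\R$ that
converge weakly on $\Rb$ to $\rho$. Suppose that $|h(t)|\lesssim\e^{-bt}$ for
some $b>0$, and
\[
f(u)=f(0)+\int_0^\infty h(t)(\e^{itu}-1)\frac{\dif t}t.
\]
Then
\begin{equation}\label{lim1}
\frac{\rho_j(D_{x_jY}f)}{\Psi(x_j)}\to
-\omega\int_0^\infty h(t)\hat\rho(t)t^{\alpha-1}\dif t.
\end{equation}
In particular, for $\ell_b(u):=\log|u-ib|$,
\begin{equation}\label{lim2}
\frac{\rho_j(D_{x_jY}\ell_b)}{\Psi(x_j)}\to
\Re\Big(\omega\int_0^\infty\e^{-bt}\hat\rho(t)t^{\alpha-1}\dif t\Big).
\end{equation}
\end{lemma}

\begin{proof}
Fubini's theorem applies because of \eqref{log}, and gives
\[
\frac{D_{xY}f(u)}{\Psi(x)}=-\int_0^\infty h(t)\Theta_x(t)\e^{itu}\frac{\dif t}t.
\]
By \eqref{symb} and \eqref{Pot}, this converges uniformly in $u$ to
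$-\omega\int_0^\infty h(t)\e^{itu}t^{\alpha-1}\dif t$. The limit is continuous
and vanishes at infinity, which proves \eqref{lim1}. For \eqref{lim2}, take
$h(t)=\e^{-bt}$ and $f(u)=-\log(b-iu)$, whose real part is $-\ell_b$.
\end{proof}

\section{Proof of main results}\label{S3}

\begin{proof}[Proof of Theorem \ref{main1}]
Here constants may depend on $k$. We first absorb a truncated mean of the
potential into the energy. The function $m\mapsto\mE\chi(\lambda Y-m)$ is
continuous and nonincreasing, and it converges to $-\chi(m)$ as
$\lambda\downarrow0$. So it has a zero $m_\lambda$, and $m_\lambda\to0$. Put
\[
V:=\lambda Y-m_\lambda,\qquad \eps_\lambda:=\mE\log(1+V^2).
\]
By \eqref{log}, $\eps_\lambda>0$ and $\eps_\lambda\to0$. Define $k_\lambda\to k$
by $2\cos k_\lambda=E-m_\lambda$, and write $s_\lambda:=\sin k_\lambda$ and
$s:=\sin k$. Then $X=E-\lambda Y$ has the form \eqref{coord} with the angle
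$k_\lambda$ and $\xi=V/s_\lambda$. Since $\mE\chi(V)=0$,
\[
s_\lambda|\mE\chi(\xi)|=\big|\mE[s_\lambda\chi(V/s_\lambda)-\chi(V)]\big|
\leq\mP(|V|>s_\lambda)\lesssim\eps_\lambda.
\]
Recall also that
\begin{equation}\label{scale}
\log(1+y)\leq\log(1+Ky)\leq K\log(1+y),\qquad K\geq1,\ y\geq0.
\end{equation}
Thus the number $\eps$ in Proposition \ref{quant} is $O(\eps_\lambda)$.

We claim that $\eps_\lambda/|\sin nk_\lambda|\to0$ for each $n\geq1$. This is
clear if $\sin nk\ne0$, and in particular if $k/\pi$ is irrational. Suppose
instead that $\mE|Y|<\infty$ and $\mE Y\ne0$. Then
$\lambda^{-1}\mE\chi(\lambda(Y-y))\to\mE Y-y$ for every $y\in\R$, so
$m_\lambda\sim\lambda\mE Y$. Hence
$\liminf_{\lambda\downarrow0}|\sin nk_\lambda|/\lambda>0$. On the other hand,
$\eps_\lambda=o(\lambda)$ by dominated convergence, since
$\log(1+v^2)\leq|v|$. This proves the claim.

In Proposition \ref{quant}, let $\lambda\downarrow0$ and then $N\to\infty$.
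Using \eqref{scale} to replace $s_\lambda$ by $s$, we obtain
\begin{equation}\label{step}
\gamma_\lambda(E)=I_\lambda+o(\eps_\lambda),\qquad
I_\lambda:=\frac12\mE\log\Big(1+\frac{V^2}{4s^2}\Big)\asymp\eps_\lambda.
\end{equation}

It remains to compare $I_\lambda$ with $\gamma_\lambda^*(E)$. Let
$\phi(t):=\mE\e^{itV}$. Since $4s^2=4-E^2$, formula \eqref{Fr} gives
\[
I_\lambda-\gamma^*_\lambda(E)
=\int_0^\infty\Big(1-\Re\phi-\frac{1-|\phi|^2}2\Big)\e^{-2st}\frac{\dif t}t
=\frac12\int_0^\infty|1-\phi|^2\e^{-2st}\frac{\dif t}t.
\]
Using $\mE\chi(V)=0$ once more, we have
\[
|1-\phi(t)|\leq B(t):=t^2\,\mE[V^2;|V|\leq1]+\mE[\min\{2,t|V|\}+t;\,|V|>1].
\]
Clearly $B(t)\lesssim(1+t^2)\eps_\lambda$. For $|v|>1$,
\[
\int_0^\infty\min\{2,t|v|\}(1+t^2)\e^{-2st}\frac{\dif t}t\lesssim\log(1+v^2),
\]
and so $\int_0^\infty B(t)(1+t^2)\e^{-2st}t^{-1}\dif t\lesssim\eps_\lambda$.
Therefore $I_\lambda-\gamma^*_\lambda(E)=O(\eps_\lambda^2)$. Together with
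\eqref{step}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Write $E=2\cos k$ and $s:=\sin k$. By \eqref{Fr},
\[
\gamma^*_\lambda(E)=\frac12\int_0^\infty\big(1-|\varphi(\lambda t)|^2\big)
\e^{-2st}\frac{\dif t}t.
\]
So \eqref{starstable} follows from \eqref{symb} and \eqref{Pot}, for any
$k\in(0,\pi)$.

Now let $k=\pi p/q$ and $x:=\lambda/s$. We use the coordinates \eqref{coord},
with $\xi=xY$, and denote the law of $u$ by $\rho_\lambda$. Take any sequence
$\lambda\downarrow0$ along which $\rho_\lambda$ converges weakly on $\Rb$, and
call the limit $\rho$. All limits below are along this sequence.

\medskip\noindent{\it (The limiting equations)}
By Lemma \ref{Lag}(ii) and \eqref{lim1}, for $n\geq1$,
\[
\rho_\lambda(D_\xi c^n)/\Psi(x)\to-\omega n\langle\hat\rho,e_n\rangle.
\]
We have $\e^{2ink}=1$ exactly when $q\mid n$. Since $\Psi(x)\to0$ and
$\omega\ne0$, the first identity in \eqref{St} gives
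\begin{equation}\label{eqs}
\rho(c^n)=0\quad(q\nmid n),\qquad\qquad \hat\rho\ \text{ satisfies }\
\langle\hat\rho,e_{jq}\rangle=0\quad(j\geq1).
\end{equation}
These pairings are absolutely convergent integrals, as $|\hat\rho|\leq1$. The
second identity in \eqref{St} and \eqref{lim2} give
\begin{equation}\label{g}
\gamma_\lambda(E)/\Psi(x)\to g:=\Re\big(\omega\langle\hat\rho,e_0\rangle\big).
\end{equation}

\medskip\noindent{\it (Finite energy)}
After the substitution $t\mapsto t/s$, Lemma \ref{energy} reads
\[
\int_0^\infty\frac{1-|\varphi(xt)|^2}{\Psi(x)}\,|\hat\rho_\lambda(t)|^2
\frac{\dif t}t\leq\frac{2\gamma_\lambda(E)}{\Psi(x)}.
\]
Let $I\subset(0,\infty)$ be a compact interval. The Fourier transform of a
function in $L^2(I)$ is continuous and vanishes at infinity. Hence
$\hat\rho_\lambda\to\hat\rho$ weakly in $L^2(I)$. By \eqref{symb}, \eqref{g}
and weak lower semicontinuity, $\int_I|\hat\rho|^2t^{\alpha-1}\dif t\leq g$.
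Since $I$ is arbitrary, $\hat\rho\in\cH$.

\medskip\noindent{\it (Identification of the limit)}
By \eqref{eqs} and Lemma \ref{space}, we have $\hat\rho\perp\cK_q$ and
$\hat\rho-e_0\in\cK_q$. Thus $\hat\rho$ is the orthogonal projection of $e_0$
onto $\cK_q^\perp$, and by \eqref{dist},
\begin{equation}\label{proj}
\langle\hat\rho,e_0\rangle=\|\hat\rho\|_\cH^2
=2^{-\alpha}\Gamma(\alpha)\,a_{\alpha,q}.
\end{equation}
This number is real and $\Re\omega=1$, so it equals $g$. It does not depend on
the chosen sequence. As $\Rb$ is compact, \eqref{g} holds as
$\lambda\downarrow0$ without restriction. Since
$\Psi(x)\sim s^{-\alpha}\Psi(\lambda)$, we get \eqref{res} from
\eqref{starstable}.

\medskip\noindent{\it (Properties of the constant)}
We have $a_{\alpha,q}\leq1$ by \eqref{dist}, and $a_{\alpha,q}>0$ by
\eqref{proj}, since $\hat\rho\ne0$. For each $q$, let $\rho^{(q)}$ be a
limiting measure as above, say with $p=1$. By \eqref{eqs},
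$\rho^{(q)}(c^n)=0$ for $0<|n|<q$, so $\rho^{(q)}\to\rho_*$ weakly as
$q\to\infty$. Consequently,
\[
\big\langle\widehat{\rho^{(q)}},e_0\big\rangle
=\Gamma(\alpha)\int_\R(1-iu)^{-\alpha}\rho^{(q)}(\mathrm du)
\to\langle\hat\rho_*,e_0\rangle=\|e_0\|_\cH^2.
\]
This proves (i). By \eqref{dist}, $a_{\alpha,q}=1$ if and only if
$e_0\perp\cK_q$. By Lemma \ref{Lag}(iv), this means that $\binom\alpha{jq}=0$
for all $j\geq1$, that is, $\alpha$ is an integer smaller than $q$. This proves
(ii). Part (iii) is Proposition \ref{Sz} below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The matrix $A(-X)$ is conjugate to $-A(X)$ by $\operatorname{diag}(1,-1)$, so
$\gamma[-X]=\gamma[X]$. Replacing $Y$ by $-Y$ changes $\omega$ to $\bar\omega$.
It therefore suffices to consider $E=2$.

Write $x=x_\lambda$ and $\delta=\delta_\lambda$; both tend to $0$. Let $W$
solve \eqref{Ric} for $X=2-\lambda Y$. This time we put
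\[
W=-1+\delta u,\qquad v:=u-xY,
\]
and let $\rho_\lambda$ be the law of $u$. Then $X+W=1+\delta v$, and
\eqref{Ric} becomes
\begin{equation}\label{edge}
v\overset{\rm law}=T_\delta(u):=\frac u{1-\delta u}.
\end{equation}
Take any sequence $\lambda\downarrow0$ along which $\rho_\lambda\to\rho$ weakly
on $\Rb$. By \eqref{edge}, the law of $v$ also converges to $\rho$.

\medskip\noindent{\it (Identification of the limit)}
The maps $T_\delta$ form the flow of the vector field $u^2\partial_u$, which is
smooth on $\Rb$. So if $f$ is smooth on $\Rb$, then $u^2f'$ extends
continuously to $\Rb$, and $(f\circ T_\delta-f)/\delta\to u^2f'$ uniformly. By
\eqref{edge}, $\rho_\lambda(f\circ T_\delta-f)=\rho_\lambda(D_{xY}f)$. If $f$
is also as in Lemma \ref{limit}, we divide by $\delta=\Psi(x)$ and obtain
\begin{equation}\label{FL}
\rho(u^2f')=-\omega\int_0^\infty h(t)\hat\rho(t)t^{\alpha-1}\dif t.
\end{equation}

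First take $f(u)=(b-iu)^{-1}$, for which $h(t)=t\e^{-bt}$. The function
$u^2f'=iu^2/(b-iu)^2$ is bounded by $1$ and equals $-i$ at $\infty$. It tends
to $0$ on $\R$ as $b\to\infty$. The right side of \eqref{FL} is
$O(b^{-1-\alpha})$. Hence $\rho(\{\infty\})=0$, that is, $\hat\rho(0+)=1$.

Next take $f(u)=\int h(t)\e^{itu}t^{-1}\dif t$ with
$h\in C_c^\infty(0,\infty)$. Then $u^2f'=-i\int h''(t)\e^{itu}\dif t$, and
\eqref{FL} says that
\[
\hat\rho''(t)=-i\omega\,t^{\alpha-1}\hat\rho(t),\qquad t>0,
\]
in the sense of distributions, hence classically. Let
$\theta:=2\beta\sqrt{-i\omega}$, where powers are taken on the principal
branch. Since $\arg(-i\omega)\in(-\pi,0)$, we have $\Re\theta>0$. The solutions
of this equation are spanned by $\sqrt t\,I_\beta(\theta t^{1/(2\beta)})$ and
$\sqrt t\,K_\beta(\theta t^{1/(2\beta)})$, where $I_\beta$ and $K_\beta$ are
the modified Bessel functions. As $t\to\infty$, the first is unbounded and the
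second tends to $0$. So $\hat\rho$ is a multiple of the second. Now
\[
2K_\beta(z)=\Gamma(\beta)(z/2)^{-\beta}(1+O(z^2))
+\Gamma(-\beta)(z/2)^\beta(1+O(z^2)),\qquad z\to0.
\]
Together with $\hat\rho(0+)=1$, this gives
\begin{equation}\label{exp}
\hat\rho(t)=1-\beta^{2\beta-1}\frac{\Gamma(1-\beta)}{\Gamma(\beta)}
(-i\omega)^\beta\,t+O(t^{1+\alpha}),\qquad t\downarrow0.
\end{equation}

\medskip\noindent{\it (The Lyapunov exponent)}
Fix $b>0$ and take $\zeta=-1+i\delta b$ in \eqref{Fur}. Then
$W-\zeta=\delta(u-ib)$ and $1+\zeta(X+W)=-\delta(v-ib-i\delta bv)$. Since
$|v/(v-ib)|\leq1$,
\begin{align*}
\gamma_\lambda(2)
&=\rho_\lambda(D_{xY}\ell_b)+\mE\log\Big|1-\frac{i\delta bv}{v-ib}\Big|\\
&=\rho_\lambda(D_{xY}\ell_b)+\delta\,\mE\frac{b^2v}{v^2+b^2}+O(\delta^2b^2).
\end{align*}
We have $v/(v^2+b^2)=\int_0^\infty\e^{-bt}\sin tv\dif t$. Hence by
\eqref{lim2},
\[
\frac{\gamma_\lambda(2)}\delta\to
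\Re\Big(\omega\int_0^\infty\e^{-bt}\hat\rho(t)t^{\alpha-1}\dif t\Big)
+b^2\int_0^\infty\e^{-bt}\Im\hat\rho(t)\dif t.
\]
The left side does not involve $b$, so we may let $b\to\infty$ on the right.
The first term is $O(b^{-\alpha})$. By \eqref{exp}, the second tends to
\[
-\beta^{2\beta-1}\frac{\Gamma(1-\beta)}{\Gamma(\beta)}\Im\big[(-i\omega)^\beta\big]
=\beta^{2\beta-1}\frac{\Gamma(1-\beta)}{\Gamma(\beta)}|\omega|^\beta
\sin\Big(\beta\Big(\frac\pi2-\arg\omega\Big)\Big).
\]
This value does not depend on the chosen sequence, and the theorem follows.
\end{proof}

\appendix

\section{Explicit constant at the band center}\label{App}

For $q=2$, the Mellin transform turns \eqref{aq} into an extremal problem on a
strip. We use Szeg\H o's theorem (see \cite[Chapter 4]{Ho}): if $v\geq0$ is
integrable for the uniform law $\nu$ on the unit circle, then
\begin{equation}\label{Szego}
\inf_F\int|F|^2v\dif\nu=\exp\int\log v\dif\nu,
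\end{equation}
where $F$ ranges over the functions that are holomorphic in the disc,
continuous on its closure, and satisfy $F(0)=1$.

\begin{proposition}\label{Sz}
Formula \eqref{center} holds for every $\alpha\in(0,2]$.
\end{proposition}

\begin{proof}
{\it (Reduction to a strip)}
By \eqref{gen}, for $\Re w>0$,
\[
\int_0^\infty t^{w-1}e_n(t)\dif t=\Gamma(w)M_n(w),\qquad
\sum_{n\geq0}M_n(w)z^n=\Big(\frac{1-z}{1+z}\Big)^w=\e^{-2w\operatorname{artanh}z}.
\]
So $M_0=1$, and for $n\geq1$, $M_n$ is a polynomial of degree exactly $n$,
with parity $(-1)^n$ and $M_n(0)=0$. The finite sums $1+\sum_{j\geq1}d_jM_{2j}$
are therefore exactly the even polynomials with value $1$ at $0$. Apply
Plancherel's formula for the Mellin transform on the line $\Re w=\alpha/2$, and
rescale $w$ by $\alpha$. This gives
\[
\operatorname{dist}(e_0,\cK_2)^2=\inf_P\frac\alpha{2\pi}\int_\R
\big|P(\tfrac12+iy)\big|^2\,\big|\Gamma(\tfrac\alpha2+i\alpha y)\big|^2\dif y,
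\]
where $P$ ranges over the even polynomials with $P(0)=1$.

Let $S:=\{|\Re z|<\frac12\}$. The harmonic measure $\nu$ of $S$ at $0$ has
density $1/(2\cosh\pi y)$ on each of the lines $z=\pm\frac12+iy$. On both lines
define
\[
v(\pm\tfrac12+iy):=\frac\alpha{2\pi}\cosh(\pi y)\,
\big|\Gamma(\tfrac\alpha2+i\alpha y)\big|^2.
\]
The measure $v\nu$ is invariant under $z\mapsto-z$, so passing to the even part
of a function does not increase its norm in $L^2(v\nu)$. Hence
\begin{equation}\label{poly}
\operatorname{dist}(e_0,\cK_2)^2
=\inf\Big\{\int|P|^2v\dif\nu:\ P\text{ a polynomial},\ P(0)=1\Big\}.
\end{equation}

\medskip\noindent{\it (Density of polynomials)}
Let $\cA$ be the space of functions that are holomorphic in $S$, continuous on
$\overline S$, and have limits at the two ends of $\overline S$. Let
$\mu:=v\nu+\delta_0$, where $\delta_0$ is the unit mass at the origin. By
Stirling's formula, $\mu$ has an exponential moment. We claim that $\cA$ and
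the polynomials have the same closure in $L^2(\mu)$.

If $P$ is a polynomial, then $P(z)\e^{\eta z^2}\in\cA$ for $\eta>0$, and it
converges to $P$ in $L^2(\mu)$ as $\eta\downarrow0$. Conversely, let
$g\in L^2(\mu)$ be orthogonal to all polynomials. The function
$\tau\mapsto\int\e^{\tau z}\overline{g(z)}\,\mu(\mathrm dz)$ is holomorphic in
a horizontal strip around $\R$, and all its Taylor coefficients at $0$ vanish.
So $g\perp\e^{\tau z}$ for every $\tau\in\R$.

Let $F\in\cA$, $r\in(0,1)$ and $\eta>0$. The function $F(rz)\e^{\eta z^2}$ is
holomorphic in the wider strip $r^{-1}S$, with Gaussian decay there. Fourier
inversion and a shift of contour give
\[
F(rz)\e^{\eta z^2}=\int_\R h(\tau)\e^{\tau z}\dif\tau,\qquad
|h(\tau)|\lesssim\e^{-|\tau|/(2r)}.
\]
The integral converges uniformly on $\overline S$, so
$g\perp F(rz)\e^{\eta z^2}$. Letting $r\uparrow1$ and $\eta\downarrow0$, we get
$g\perp F$ by bounded convergence. This proves the claim.

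\medskip\noindent{\it (Evaluation)}
Evaluation at $0$ is continuous on $L^2(\mu)$. By the claim, we may replace the
polynomials by $\cA$ in \eqref{poly}. Map $S$ conformally onto the disc, fixing
$0$, and apply \eqref{Szego}. Since
\[
\int_\R\frac{\mathrm dy}{\cosh\pi y}=1,\qquad
\int_\R\frac{\log\cosh\pi y}{\cosh\pi y}\dif y=\log2,
\]
we obtain
\[
\operatorname{dist}(e_0,\cK_2)^2=\exp\int\log v\dif\nu
=\frac\alpha\pi\exp\bigg(2\int_\R
\frac{\log|\Gamma(\frac\alpha2+i\alpha y)|}{\cosh\pi y}\dif y\bigg).
\]
Formula \eqref{center} now follows from \eqref{dist}.
\end{proof}

\end{document}
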